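# Large cardinals up to forcing: from superstrong to huge

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large cardinals between supercompact and huge are told apart by how closed the target of an embedding $j:V\to M$ is. I show that above a supercompact cardinal the missing closure can be supplied by forcing over the target, with a generic filter that lies in $V$. The tool is a form of Woodin's genericity theorem that applies to models $j(V)$ and uses no iteration hypothesis. Given enough strongly compact cardinals above the supercompact cardinal, it has the following consequences.

- Up to forcing that adds no bounded subsets of $j(\kappa)$, the almost-high-jump, high-jump, almost-huge and huge cardinals all coincide with the superstrong cardinals.
- In a suitable $V_\Omega$ there is a nontrivial embedding $j:V\to M$ such that every set is generic over $M$.

I also answer three questions of Perlmutter, concerning the position of the extendible cardinals, excess closure, and Laver functions.

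## 1 Introduction

Perlmutter [13] arranged the cardinals between supercompact and almost-huge in a hierarchy, obtained by varying the closure of the target model. He also showed that part of this hierarchy disappears when closure is replaced by strength: high jump for strongness is the same as superstrong. The purpose of this paper is to measure the gap between strength and closure. Above a supercompact cardinal, the gap is only a forcing extension of the target.

The central result is theorem 4.1. Suppose that $\mu$ is supercompact, that $M$ is an inner model closed under sequences of length less than $\mu$, and that $\delta>\mu$ is strongly compact in $M$. Then any bounded subset of $\delta$, whether or not it lies in $M$, is generic over an elementary extension of $M$ that agrees with $M$ below $\delta$. Both the extension and the generic filter exist in $V$. The consequences are summarized below. Each assumes that $\kappa$ lies above a supercompact cardinal and below enough strongly compact cardinals.

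| Closure required of $M[H]$ | Restriction on the forcing | Hypothesis on $\kappa$ | Result |
|---|---|---|---|
| any prescribed amount | none | measurable suffices | 4.2 |
| almost high jump, high jump, almost huge, or huge | adds no bounded subset of $j(\kappa)$ | exactly superstrong | 5.1 |
| every set of $V_\Omega$ lies in some $M[H]$, for one fixed $j$ | none | measurable suffices | 6.1 |

The model for theorem 4.1 is Woodin's theorem that every set is generic over an iterate of a fully iterable model with a Woodin cardinal above it; see [15]. That theorem needs an iteration strategy, and its existence for $V$ is the subject of the branch hypotheses of Martin and Steel [10]; see also [12]. Neeman's variant [11] needs less iterability, but it applies to reals, so here it would give an embedding only after a collapse.

My proof avoids iteration trees. It combines two known ideas. The first is the capturing of dense sets by end extensions, from [2] and from Woodin's stationary tower [7]. The use of strong compactness for this purpose goes back to Shelah [14, chapter XIII]. The second is Magidor's observation [9] that a supercompactness embedding turns a rank initial segment of $V$ into a small elementary substructure. The notions studied here differ from the virtual large cardinals of [3], because my embeddings and generic filters belong to $V$.

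Perlmutter names as a long-term goal an equiconsistency for universal indestructibility. I do not obtain one. Nor do the results on cardinals up to forcing lower the consistency strength of any of the original large cardinals.

Outside section 6, inner models and class embeddings are definable from parameters. I write $M_\alpha$ for $V_\alpha^M$ and $j[A]$ for the pointwise image. A set is *generic over $M$* if it belongs to $M[H]$, where $H\in V$ is $M$-generic for a poset in $M$.

Section 2 gives the definitions, and section 3 proves the combinatorial lemmas. Section 4 proves the genericity theorem, and section 5 applies it to superstrong cardinals. Section 6, which depends on section 3, concerns the Kunen inconsistency. Sections 7 and 8 answer questions from [13] and can be read independently of sections 3–6. Section 9 lists open problems.

## 2 Large cardinals up to forcing

The *clearance* of an embedding $j:V\to M$ with critical point $\kappa$ is $\theta=\sup\{j(f)(\kappa)\mid f:\kappa\to\kappa\}$. The embedding is *high jump* if $M^\theta\subseteq M$, and *almost high jump* if $M^{<\theta}\subseteq M$. I will use the following results.

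**Fact 2.1** ([13, sections 2 and 3]). *Let $j:V\to M$ have critical point $\kappa$ and clearance $\theta$.*

1. *The ordinal $\theta$ is a $\beth$ fixed point of $M$, and $\kappa^+\le\operatorname{cof}(\theta)\le2^\kappa$.*
2. *If $V_\theta\subseteq M$, then $j$ has a factor $j_0:V\to M_0$ with critical point $\kappa$ such that $j_0(\kappa)=\theta$ and $V_\theta\subseteq M_0$, and every element of $M_0$ has the form $j_0(f)(\alpha)$ with $\alpha<\theta$.*
3. *If $M^{<\theta}\subseteq M$, then $\theta$ is a singular $\beth$ fixed point in both $V$ and $M$, and $V_\theta\prec M_{j(\kappa)}$.*
4. *If $M^\theta\subseteq M$, then the measure on $P_\kappa\theta$ derived from $j[\theta]$ generates a high-jump embedding with clearance $\theta$.*

**Definition 2.2.** A cardinal $\kappa$ is **huge up to forcing** if there are an embedding $j:V\to M$ with critical point $\kappa$ and an $M$-generic filter $H\in V$ such that $M[H]^{j(\kappa)}\subseteq M[H]$. The cardinals that are **almost huge**, **high jump** and **almost high jump up to forcing** are defined in the same way, with the closure again required of $M[H]$. The forcing is **harmless** if $M[H]_{j(\kappa)}=M_{j(\kappa)}$.

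As with supercompactness, closure reduces to the presence of a single set.

**Lemma 2.3.** *Let $\lambda$ be a $\beth$ fixed point. Suppose that $j:V\to M$ is elementary and that $j[\lambda]$ is generic over $M$. Then there are an embedding $j':V\to M'$ and an $M'$-generic filter $H'\in V$ such that*

1. *$M'[H']^\lambda\subseteq M'[H']$,*
2. *$M'_\lambda=M_\lambda$, and*
3. *$j'(y)=j(y)$ whenever $j(y)\in M_\lambda$.*

*Proof.* Let $j[\lambda]=\dot x^H$, where $H\subseteq\mathbb Q$ is $M$-generic. Put
$$Z_0=\{j(f)(\mathbb Q,\dot x)\mid f\in V\},\qquad Z=\{\tau^H\mid\tau\in Z_0\text{ is a }\mathbb Q\text{-name}\}.$$
Then $Z_0\prec M$. By the maximal principle and the Tarski–Vaught test, $Z\prec M[H]$ and $Z\cap M\prec M$. Also $Z_0\subseteq Z$, and $H$ and $j[\lambda]$ belong to $Z$.

Let $e:\lambda\to V_\lambda$ be a bijection. The set $j[V_\lambda]=j(e)[j[\lambda]]$ belongs to $Z$, and so does its Mostowski collapsing map, which is the inverse of $j\restriction V_\lambda$. Since $Z$ contains the range of $j$, it follows that $V_\lambda\subseteq Z$.

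Given functions $F=\langle f_\alpha\mid\alpha<\lambda\rangle$, the sequence $\langle (j(f_\alpha)(\mathbb Q,\dot x))^H\mid\alpha<\lambda\rangle$ is definable in $M[H]$ from $j(F)$, $j[\lambda]$, $\mathbb Q$, $\dot x$ and $H$. Hence $Z$ is closed under $\lambda$-sequences.

Let $\pi$ be the transitive collapse of $Z$. Put $M'=\pi[Z\cap M]$, $H'=\pi(H)$ and $j'=\pi\circ j$. Then $H'$ is $M'$-generic and $\pi[Z]=M'[H']$. The map $\pi$ is the identity on $V_\lambda$, so the three conclusions follow. ∎

## 3 Capturing dense sets

Throughout this section, $\mu$ is a regular uncountable cardinal, $\gamma$ is an ordinal, and $\delta>\mu,\gamma$ is strongly compact. I use a stationary tower whose points carry an extra label.

A *pair on $A$* is a pair $(Z,z)$ with $Z\in P_\mu A$ and $z\in P_\mu\gamma$. A set $b$ of pairs on $A$ is *stationary* if for every countable family of finitary functions on $A$ there is $(Z,z)\in b$ with $Z$ closed under the family. Stationary sets lift in the usual way:

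$(*)$ If $b$ is stationary on $A\subseteq A'$, and $\mathcal F$ is a countable family of finitary functions on $A'$, then there is a pair $(Z,z)$ on $A'$ such that $Z$ is closed under $\mathcal F$ and $(Z\cap A,z)\in b$.

To see this, choose $(Z_0,z)\in b$ so that $Z_0$ contains every value in $A$ of a composition of members of $\mathcal F$ at arguments from $Z_0$. Then let $Z$ be the closure of $Z_0$ under $\mathcal F$.

**Definition 3.1.** A condition in $\mathbb S=\mathbb S(\mu,\gamma,\delta)$ is a stationary set $b$ of pairs on some $V_\alpha$ with $\omega\le\alpha<\delta$. The ordinal $\alpha$ is part of the condition and is called its **height**. A pair $(Y,z)$ **satisfies** $b$ if $(Y\cap V_\alpha,z)\in b$. Put $c\le b$ if the height of $c$ is at least that of $b$ and every pair in $c$ satisfies $b$.

For $\xi<\gamma$, let $c_\xi$ be the condition consisting of all pairs $(Z,z)$ on $V_\omega$ with $\xi\in z$.

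For elementary substructures $X$ and $Y$, write $X\sqsubseteq Y$ if $X\subseteq Y$ and $Y\cap V_\rho=X\cap V_\delta$, where $\rho=\sup(X\cap\delta)$. This relation is transitive and passes to unions of chains. If $X\sqsubseteq Y$ and $(X,z)$ satisfies a condition $b\in X$, then $(Y,z)$ satisfies $b$ as well.

Fix an ordinal $\theta>\delta+\omega\cdot2$ of cofinality greater than $\delta$. Call $X$ *suitable* if $X\prec V_\theta$, $|X|<\mu$ and $\mu,\gamma,\delta\in X$.

**Lemma 3.2.** *Let $X$ be suitable, let $z\in P_\mu\gamma$, and let $D\in X$ be dense in $\mathbb S$. Then there is a suitable $Y\sqsupseteq X$ such that $(Y,z)$ satisfies some $b\in D\cap Y$.*

*Proof.* Put $\eta=\delta+\omega$. Call a pair $(X,z)$ on $V_\eta$ *bad* if $X\prec V_\eta$ and there is no $Y\prec V_\eta$ of size less than $\mu$ such that $X\sqsubseteq Y$ and $(Y,z)$ satisfies a member of $D\cap Y$. I first show that the set $a$ of bad pairs is not stationary. Suppose that it is.

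Let $i:V\to W$ be the ultrapower by a fine $\delta$-complete ultrafilter on $P_\delta V_\eta$. The critical point of $i$ is $\delta$, and $W$ is closed under $\delta$-sequences. There is a set $s\in W$ such that $i[V_\eta]\subseteq s\subseteq i(V_\eta)$ and $|s|^W<i(\delta)$. In particular, $V_\delta\subseteq s$.

In $W$, let $a^*$ be the set of pairs $(Z,z)$ on $s$ for which there is $X'$ with
$$(X',z)\in i(a),\qquad X'\subseteq Z,\qquad X'\cap i(V_\delta)=Z\cap V_\delta.$$

I claim that $a^*$ is stationary in $W$. Let $\mathcal F$ be a countable family of finitary functions on $s$, containing the projections and closed under composition. For $f\in\mathcal F$, define $f^*$ on $V_\eta$ by setting $f^*(\vec y)=f(i(\vec y))$ if this value lies in $V_\delta$, and $f^*(\vec y)=\emptyset$ otherwise. Choose $(X,z)\in a$ with $X$ closed under every $f^*$. Let $Z$ be the closure of $i[X]$ under $\mathcal F$. Then $Z\in W$ and $Z\cap V_\delta=X\cap V_\delta$. Since $i(X)=i[X]$ and $i(z)=z$, the set $X'=i(X)$ witnesses that $(Z,z)\in a^*$. This proves the claim.

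Now work in $W$. Choose an injection $e:s\to W_\alpha$ with $\alpha<i(\delta)$. By $(*)$, the pairs $(Z,z)$ on $W_\alpha$ with $(e^{-1}[Z],z)\in a^*$ form a condition $c\in i(\mathbb S)$. Choose $b\le c$ in $i(D)$. By $(*)$ again, there is a pair $(Y,z)$ satisfying $b$ such that $Y\prec i(V_\eta)$, $b\in Y$, and $Y$ is closed under $e$ and $e^{-1}$.

This pair satisfies $c$, so $(Y\cap s,z)\in a^*$. Let $X'$ be a witness. Then $X'\subseteq Y$ and $X'\cap i(V_\delta)=Y\cap V_\delta$. Hence $X'\sqsubseteq Y$ in the sense of $i(\delta)$. But $(Y,z)$ satisfies $b\in i(D)\cap Y$, which contradicts $(X',z)\in i(a)$. Thus $a$ is not stationary.

Return to the given $X$ and $z$. By elementarity, $X$ contains a countable family witnessing that $a$ is not stationary, and $X\cap V_\eta$ is closed under that family. So $(X\cap V_\eta,z)$ is not bad. Let $Y_0$ witness this, and put
$$Y=\{f(y)\mid f\in X,\ \operatorname{dom}f=V_\delta,\ y\in Y_0\cap V_\delta\}.$$
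Since $\operatorname{cof}(\theta)>\delta$, we have $X\subseteq Y\prec V_\theta$. Every function from $V_\delta$ to $V_\delta$ in $X$ belongs to $Y_0$, so $Y\cap V_\delta=Y_0\cap V_\delta$. Hence $Y$ is as required. ∎

**Lemma 3.3.** *Let $X$ be suitable, and let $z\subseteq X\cap\gamma$. Then there is a set $B\subseteq\mathbb S$ with $|B|\le|X\cap V_{\delta+\omega}|$ such that*
$$Y=\{f(y)\mid f\in X,\ \operatorname{dom}f=\mathbb S^{<\omega},\ y\in B^{<\omega}\}$$
*has the following properties.*

1. *$Y$ is suitable and $X\sqsubseteq Y$.*
2. *There is a filter $G$ on $\mathbb S\cap Y$ that meets every dense subset of $\mathbb S$ belonging to $Y$.*
3. *For $\xi\in Y\cap\gamma$, the condition $c_\xi$ belongs to $G$ if and only if $\xi\in z$.*

*Proof.* Apply lemma 3.2 successively to all the dense sets in $X$, taking unions at limit stages. Do the same for the resulting model, and continue for $\omega$ rounds. Since $\mu$ is regular and uncountable, this gives a suitable $Y^+\sqsupseteq X$ such that $(Y^+,z)$ satisfies a member of $D\cap Y^+$ for every dense $D\in Y^+$.

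Let $G^+$ be the set of conditions in $Y^+$ that $(Y^+,z)$ satisfies. It is upward closed in $\mathbb S\cap Y^+$. Suppose that $b,c\in G^+$ and that $b$ has the greater height $\alpha$. Let $d$ be the set of pairs in $b$ that satisfy $c$. Then $d\in Y^+$ and $(Y^+\cap V_\alpha,z)\in d$. If $d$ were not stationary, a witnessing family would belong to $Y^+$, and $Y^+\cap V_\alpha$ would be closed under it, which is impossible. So $d\in G^+$, and $d\le b,c$. Thus $G^+$ is a filter, and it has property 3 by the definition of $c_\xi$.

Choose $B\subseteq G^+$ in $\omega$ steps so that $B$ meets every dense set of the form $f(y)$ with $f\in X$ and $y\in B^{<\omega}$. Only functions in $X\cap V_{\delta+\omega}$ are needed to represent these sets, which gives the bound on $|B|$. Then $X\subseteq Y\subseteq Y^+$ and $Y\prec V_\theta$, so $X\sqsubseteq Y$. Put $G=G^+\cap Y$. This is still a filter, because $d$ above is definable from $b$ and $c$. ∎

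Let $\pi$ be the transitive collapse of $Y$. Properties 2 and 3 say that $\pi[G]$ is generic over $\pi[Y]$, and that $\pi[z]$ can be computed from $\pi[G]$ and $\pi(\langle c_\xi\mid\xi<\gamma\rangle)$. The set $z$ itself need not belong to $Y$.

## 4 Every set is generic over an elementary extension

Lemma 3.3 concerns small substructures. A supercompact cardinal allows it to be applied to a whole inner model.

**Theorem 4.1.** *Let $\mu$ be supercompact, and let $M$ be an inner model of ZFC with $M^{<\mu}\subseteq M$. Suppose that $\delta>\mu$ is strongly compact in $M$. Let $x\in V$ be a bounded subset of $\delta$. Then in $V$ there is an elementary embedding $k:M\to M'$ such that $M'_\delta=M_\delta$, the map $k$ is the identity on $M_\delta$, and $x$ is generic over $M'$.*

*Proof.* Fix $\gamma<\delta$ with $x\subseteq\gamma$, and fix $\theta>\delta+\omega\cdot2$ of cofinality greater than $\delta$. Let $\mathbb S=\mathbb S(\mu,\gamma,\delta)^M$. Let $h:V\to N$ be a $|M_\theta|$-supercompactness embedding with critical point $\mu$.

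In $N$, the model $h(M)$ is closed under sequences of length less than $h(\mu)$. Therefore the sets
$$X=h[M_\theta]\quad\text{and}\quad z=h[x]$$
belong to $h(M)$ and have size less than $h(\mu)$ there. Moreover, $X\prec h(M_\theta)$ and $z\subseteq X\cap h(\gamma)$. Apply lemma 3.3 inside $h(M)$, with the parameters $h(\mu)$, $h(\gamma)$, $h(\delta)$ and $h(\theta)$. This gives $B$, $Y$ and $G$.

Extend $Y$ to the class
$$Y^*=\{h(f)(y)\mid f\in M,\ \operatorname{dom}f=\mathbb S^{<\omega},\ y\in B^{<\omega}\}.$$
Then $h[M]\subseteq Y^*\prec h(M)$. Every function from $\mathbb S^{<\omega}$ to $M_{\delta+1}$ in $M$ belongs to $M_\theta$. Hence
$$Y^*\cap h(M_{\delta+1})=Y\cap h(M_{\delta+1}),$$
and so $G$ meets every dense subset of $h(\mathbb S)$ in $Y^*$.

Let $\pi:Y^*\to M'$ be the transitive collapse. Put $k=\pi\circ h\restriction M$ and $H=\pi[G]$. Then $H$ is $M'$-generic for $k(\mathbb S)$.

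Since $X\sqsubseteq Y$, we have $Y^*\cap h(M_\rho)=h[M_\rho]$ for every $\rho<\delta$. Consequently $k$ is the identity on $M_\delta$, and $M'_\delta=M_\delta$. Finally, $\pi[z]=x$, so $x\in M'[H]$ by the remark following lemma 3.3. ∎

The theorem applies in particular to the pointwise image of an embedding. It shows that an embedding can be modified at a high level so that its target becomes closed after forcing.

**Theorem 4.2.** *Let $\mu$ be supercompact, and let $j:V\to M$ be elementary with $M^{<\mu}\subseteq M$. Let $\lambda>\mu$ be a $\beth$ fixed point below some strongly compact cardinal. Then there are an embedding $j':V\to M'$ and an $M'$-generic filter $H\in V$ such that*

1. *$M'[H]^\lambda\subseteq M'[H]$,*
2. *$M'_\lambda=M_\lambda$, and*
3. *$j'(y)=j(y)$ whenever $j(y)\in M_\lambda$.*

*Proof.* Let $\delta>\lambda$ be strongly compact. Then $j(\delta)$ is strongly compact in $M$, and $x=j[\lambda]$ is a bounded subset of $j(\delta)$. Obtain $k:M\to M_1$ from theorem 4.1. The embedding $k$ fixes every element of $x$, so $(k\circ j)[\lambda]=x$ is generic over $M_1$. Also $(M_1)_\lambda=M_\lambda$, and $k$ is the identity on $M_\lambda$. Apply lemma 2.3 to $k\circ j$. ∎

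For example, let $j$ be the ultrapower by a normal measure on a cardinal $\kappa$ lying between a supercompact cardinal and a strongly compact cardinal. Taking $\lambda>j(\kappa)$ shows that $\kappa$ is huge up to forcing. Some restriction on the forcing is therefore needed if the definitions are to say more than measurability.

## 5 The equivalence of superstrong cardinals and cardinals that are huge up to harmless forcing

**Theorem 5.1.** *Suppose that there is a proper class of strongly compact cardinals, and let $\kappa$ lie above a supercompact cardinal. The following are equivalent.*

1. *$\kappa$ is superstrong.*
2. *$\kappa$ is huge up to harmless forcing.*
3. *$\kappa$ is almost huge up to harmless forcing.*
4. *$\kappa$ is high jump up to harmless forcing.*
5. *$\kappa$ is almost high jump up to harmless forcing.*

*For the implication from 1 to 2, a single strongly compact cardinal above the target of a superstrongness embedding is enough.*

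*Proof.* Suppose that $\kappa$ is superstrong. By fact 2.1, there is a superstrongness embedding $j:V\to M$ whose target $\theta=j(\kappa)$ has cofinality greater than $\kappa$, and such that every element of $M$ has the form $j(f)(\alpha)$ with $\alpha<\theta$. This target is no larger than that of the embedding we started with.

The model $M$ is closed under $\kappa$-sequences. Indeed, any sequence $\langle\alpha_\xi\mid\xi<\kappa\rangle$ of ordinals below $\theta$ belongs to $V_\theta\subseteq M$, and $\langle j(f_\xi)\mid\xi<\kappa\rangle=j(\langle f_\xi\mid\xi<\kappa\rangle)\restriction\kappa$.

Apply theorem 4.2 with $\lambda$ the least $\beth$ fixed point above $\theta$. The resulting embedding $j'$ has critical point $\kappa$ and satisfies $j'(\kappa)=\theta$, and $M'[H]$ is closed under $\theta$-sequences. Since $V_\theta\subseteq M'\subseteq M'[H]\subseteq V$, the forcing is harmless. This proves 2.

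The clearance is at most $j(\kappa)$. So 2 implies 3 and 4, and each of these implies 5.

Finally, let $j:V\to M$ and $H$ witness 5, and let $\theta$ be the clearance of $j$. I show by induction that $V_\alpha=M_\alpha$ for all $\alpha\le\theta$. Limit stages are immediate. If $\alpha<\theta$, then $|M_\alpha|<\theta$ by fact 2.1(1). Every subset of $M_\alpha$ therefore belongs to $M[H]$, and so to $M$, since the forcing is harmless. Thus $V_\theta\subseteq M$, and $\kappa$ is superstrong by fact 2.1(2). ∎

Without the words "up to harmless forcing," each of conditions 2–5 is stronger in consistency than a Vopěnka cardinal [13]. With those words, they are realized below the second supercompact cardinal.

**Corollary 5.2.** *Suppose that $\mu<\delta$ are supercompact. Then there are $\kappa<\theta$ in the interval $(\mu,\delta)$ such that:*

1. *$\kappa$ is huge up to harmless forcing, with target $\theta$.*
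2. *Some poset adds no bounded subset of $\kappa$, but adds an elementary embedding $\pi:V_\kappa\to V_\theta$ that sends its critical point to $\kappa$.*

*Here $V_\kappa$ and $V_\theta$ are those of the ground model.*

*Proof.* The cardinal $\delta$ is a limit of superstrong cardinals [6, section 26], and it is $\Sigma_2$-reflecting. So some $\kappa\in(\mu,\delta)$ is superstrong with target below $\delta$. The proof of theorem 5.1 gives $j':V\to M'$ and $H$ witnessing 1, with $\theta=j'(\kappa)<\delta$.

The map $j'\restriction V_\theta$ belongs to $M'[H]$. It is an elementary embedding from $M'_{j'(\kappa)}$ to $M'_{j'(\theta)}$ that sends its critical point to $j'(\kappa)$. Some condition in $H$ forces that such an embedding exists and that no bounded subset of $j'(\kappa)$ is added. Statement 2 follows by the elementarity of $j'$. ∎

## 6 The Kunen inconsistency up to forcing

Kunen's theorem rules out a nontrivial embedding $j:V\to V$. Hamkins, Kirmayer and Perlmutter [4] prove that there is also no nontrivial $j:V\to M$ with $V$ a set-generic extension of $M$. The next theorem shows that their result fails if the forcing is allowed to depend on the set being added.

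**Theorem 6.1.** *Let $\mu<\kappa<\Omega$, where $\mu$ is supercompact, $\kappa$ is measurable, and $\Omega$ is an inaccessible limit of strongly compact cardinals. Then there are a transitive $M\subseteq V_\Omega$ and an elementary embedding $j:V_\Omega\to M$ with critical point $\kappa$ such that every element of $V_\Omega$ belongs to a set-generic extension $M[H]\subseteq V_\Omega$.*

*Proof.* Let $h:V\to N$ be an $\Omega$-supercompactness embedding with critical point $\mu$. Let $\langle\delta_i\mid i<\Omega\rangle$ enumerate the strongly compact cardinals in $(\kappa,\Omega)$ in increasing order. List all the bounded subsets of $\Omega$ as $\langle x_i\mid i<\Omega\rangle$, in such a way that $x_i\subseteq\gamma_i$ for some $\gamma_i<\delta_i$. These sequences and $h\restriction V_\Omega$ belong to $N$.

Working in $N$, I build a continuous chain $\langle Y_i\mid i\le\Omega\rangle$ of elementary substructures of $h(V_\Omega)$. Each contains $h[V_\Omega]$ and has size $\Omega<h(\mu)$.

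Let $U$ be a normal measure on $\kappa$. Since $h(U)$ is $h(\kappa)$-complete in $N$, there is $\xi\in\bigcap h[U]$. Put
$$Y_0=\{h(f)(\xi)\mid f:\kappa\to V_\Omega\}.$$
The transitive collapse of $Y_0$ is the ultrapower of $V_\Omega$ by $U$.

Given $Y_i$, let $z_i$ consist of those ordinals of $Y_i$ whose position in the increasing enumeration of $Y_i\cap\mathrm{Ord}$ belongs to $x_i$. Since $h[\gamma_i]\subseteq Y_i$, we have $z_i\subseteq h(\gamma_i)$. Apply lemma 3.3 to $Y_i$ and $z_i$, with the parameters $h(\mu)$, $h(\gamma_i)$, $h(\delta_i)$ and $h(\Omega)$. This gives $B_i$, $Y_{i+1}$ and $G_i$.

By induction on $i<\Omega$,
$$Y_i\subseteq\bigcup_{\alpha<\Omega}h(V_\alpha)\qquad\text{and}\qquad|Y_i\cap h(V_\alpha)|<\Omega\ \text{ for all }\alpha<\Omega.$$
At a successor stage, $|B_i|\le|Y_i\cap h(V_{\delta_i+\omega})|<\Omega$. Each element of $Y_{i+1}\cap h(V_\alpha)$ has the form $f(y)$ with $y\in B_i^{<\omega}$ and $f\in Y_i\cap h(V_{\max(\alpha,\delta_i)+\omega})$. Limit stages use the regularity of $\Omega$.

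Put $Y=Y_\Omega$. From stage $i$ on, every step is an end extension at $h(\delta_i)$ or above. Therefore
$$Y\cap h(V_\alpha)=Y_i\cap h(V_\alpha)\qquad\text{whenever }\alpha<\delta_i.\tag{1}$$
Let $\pi:Y\to M$ be the transitive collapse, and put $j=\pi\circ h\restriction V_\Omega$. By (1) and the size bounds, $M\subseteq V_\Omega$. By (1) with $i=0$, the embedding $j$ agrees with the ultrapower embedding on $V_{\kappa+1}$, so its critical point is $\kappa$.

By (1) applied to $i+1$, the filter $H_i=\pi[G_i]$ is $M$-generic. By (1) applied to $i$, we have $\pi[z_i]=x_i$. Hence $x_i\in M[H_i]\subseteq V_\Omega$. Every element of $V_\Omega$ is coded by some $x_i$, which completes the proof. ∎

## 7 Hypercompact, extendible and enhanced supercompact cardinals

Perlmutter [13, section 10] asks how these three notions are related. I recall the definitions of the first and the last, which originate in work of Apter.

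A cardinal $\kappa$ is *$\alpha$-hypercompact* if for every $\beta<\alpha$ there are arbitrarily large $\lambda$ such that $\kappa$ is $\beta$-hypercompact in the ultrapower by some normal fine measure on $P_\kappa\lambda$. It is *hypercompact* if this holds for all $\alpha$.

A cardinal $\kappa$ is *enhanced supercompact* if there is a strong cardinal $\theta>\kappa$ such that, for every $\lambda>\theta$, the cardinal $\theta$ is strong in the target of some $\lambda$-supercompactness embedding for $\kappa$.

The arguments below are close in spirit to the characterization of extendibility by reflecting measures due to Bagaria and Goldberg [1].

For a limit cardinal $\eta$ and $\kappa,\alpha<\eta$, define $\mathrm{HC}^\eta(\kappa,\alpha)$ by recursion on $\kappa$. It holds if, for all $\beta<\alpha$ and all cardinals $\lambda$ with $\kappa,\beta\le\lambda<\eta$, some normal fine measure on $P_\kappa\lambda$ contains
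$$\{\sigma\mid\mathrm{HC}^\eta(\sigma\cap\kappa,\operatorname{ot}(\sigma\cap\beta))\}.$$
Let $\mathrm{HC}$ be the same relation with no bound on $\lambda$. The factor map from a $\lambda$-supercompactness factor embedding fixes all ordinals up to $\lambda$. So by Łoś's theorem, $\mathrm{HC}(\kappa,\alpha)$ says that $\kappa$ is $\alpha$-hypercompact.

Induction on $\kappa$ shows that $\mathrm{HC}^\eta(\kappa,\alpha)$ gets stronger as $\eta$ increases, and that $\mathrm{HC}(\kappa,\alpha)$ holds just in case $\mathrm{HC}^\eta(\kappa,\alpha)$ holds for all large $\eta$. The failure of $\mathrm{HC}$ is therefore $\Sigma_2$. In particular, $\mathrm{HC}^\eta$ agrees with $\mathrm{HC}$ below $\eta$ when $V_\eta\prec_{\Sigma_2}V$.

**Theorem 7.1.** *In consistency strength, a hypercompact cardinal is strictly weaker than an extendible cardinal, which is strictly weaker than an enhanced supercompact cardinal. More precisely:*

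1. *An extendible cardinal is hypercompact, and it remains so in $V_\rho$ for every inaccessible $\rho$ above it.*
2. *If $\theta$ witnesses that $\kappa$ is enhanced supercompact, then $\kappa$ is extendible in $V_\theta$.*
3. *An extendible cardinal with a strong cardinal above it is enhanced supercompact.*

*Proof.* For 1, let $\kappa$ be extendible, and assume inductively that $\mathrm{HC}(\kappa,\beta)$ holds for all $\beta<\alpha$. Fix such a $\beta$ and a cardinal $\lambda\ge\kappa,\beta$. Choose $\eta>\lambda$ with $V_\eta\prec_{\Sigma_2}V$. Let $j:V_\eta\to V_\zeta$ have critical point $\kappa$, with $j(\kappa)>\eta$, and let $U$ be the measure derived from $j[\lambda]$. Since $\mathrm{HC}^\zeta(\kappa,\beta)$ holds, $U$ contains the set of $\sigma$ such that $\mathrm{HC}^\eta(\sigma\cap\kappa,\operatorname{ot}(\sigma\cap\beta))$. As $\mathrm{HC}^\eta$ is correct, this proves $\mathrm{HC}(\kappa,\alpha)$.

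The statement about $V_\rho$ follows because $\mathrm{HC}$ implies $\mathrm{HC}^\rho$. There is such an inaccessible $\rho$, for instance $j(\kappa)$.

For 2, let $j:V\to M$ be a $\theta^+$-supercompactness embedding with $\theta$ strong in $M$, and let $\kappa<\eta<\theta$. The map $j\restriction V_\eta$ belongs to $M$. So $M$ satisfies that there is an elementary embedding from $V_\eta$ into some $V_\zeta$ with critical point $\kappa$ that sends $\kappa$ above $\eta$. This statement is $\Sigma_2$, and strong cardinals are $\Sigma_2$-reflecting. Hence it holds in $M_\theta=V_\theta$.

For 3, let $\theta>\kappa$ be strong and let $\lambda>\theta$. Choose $\eta$, $j$ and $U$ as in the proof of 1. Since $\theta$ is strong in $V_\zeta$, the ordinal $\operatorname{ot}(\sigma\cap\theta)$ is strong in $V_\eta$, and hence in $V$, for $U$-almost all $\sigma$. Thus $\theta$ is strong in the ultrapower by $U$. ∎

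## 8 Excess closure and Laver functions

Perlmutter [13, section 4] asks whether high-jump embeddings with clearance $\theta$ and closure $\theta^+$ are equiconsistent with those that have closure $2^\theta$. They are the same embeddings.

**Proposition 8.1.** *If $j:V\to M$ has clearance $\theta$ and $M^{\theta^+}\subseteq M$, then $2^\theta=\theta^+$.*

*Proof.* Let $\kappa$ be the critical point. By fact 2.1, $\theta$ is a singular $\beth$ fixed point of uncountable cofinality, and $\theta<j(\kappa)$. So $\kappa$ is $\theta$-supercompact. By Solovay's theorem, $\nu^{<\kappa}=\nu$ for every regular $\nu\in[\kappa,\theta)$. Hence $2^\rho=\rho^\omega=\rho^+$ for every strong limit $\rho\in(\kappa,\theta)$ of cofinality $\omega$. These cardinals $\rho$ form a stationary subset of $\theta$, so $2^\theta=\theta^+$ by Silver's theorem. For both theorems, see [5, chapters 8 and 20]. ∎

A cardinal $\kappa$ is *super high jump* if it has high-jump embeddings of arbitrarily large clearance. A *super-high-jump Laver function* is a partial function $\ell:\kappa\to V_\kappa$ with two properties:

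- For each $\alpha\in\operatorname{dom}\ell$, we have $\ell[\alpha]\subseteq V_\alpha$.
- Every set equals $j(\ell)(\kappa)$ for high-jump ultrapower embeddings $j$ of arbitrarily large clearance.

In [13, section 9] such functions are obtained from excess closure, and it is asked whether a weaker hypothesis suffices. A version of Laver's least-counterexample argument [8] shows that no extra hypothesis is needed.

**Proposition 8.2.** *Every super-high-jump cardinal has a super-high-jump Laver function.*

*Proof.* Let $m$ be a partial function from $\alpha$ to $V_\alpha$. Say that $y$ is *$\beta$-missed by $m$* if $y\in V_\beta$ and no high-jump ultrapower embedding $i$ with critical point $\alpha$ and clearance at least $\beta$ satisfies $i(m)(\alpha)=y$.

Define $\ell$ recursively. Suppose that $\ell[\alpha]\subseteq V_\alpha$ and that, in $V_\kappa$, some set is $\beta$-missed by $\ell\restriction\alpha$ for some $\beta$. Take the least such $\beta$, and let $\ell(\alpha)$ be a set that is $\beta$-missed in $V_\kappa$. Otherwise, leave $\ell(\alpha)$ undefined.

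Suppose that $\ell$ is not a Laver function. Let $\beta$ be least such that some set is $\beta$-missed by $\ell$ in $V$. For each $\beta'\le\beta$ and each $y\in V_{\beta'}$ that is not $\beta'$-missed, choose a measure witnessing this. By fact 2.1(4), there is a high-jump ultrapower embedding $j:V\to M$ with critical point $\kappa$ whose clearance $\theta>\beta$ is so large that all these measures belong to $V_\theta$.

The model $V_\theta$ correctly computes the clearance and the value $i(\ell)(\kappa)$ for each of its measures. It therefore identifies $\beta$ and the $\beta$-missed sets correctly. So does $M_{j(\kappa)}$, since $V_\theta\prec M_{j(\kappa)}$. As $j(\ell)\restriction\kappa=\ell$, the set $j(\ell)(\kappa)$ is defined and is $\beta$-missed in $V$. The embedding $j$ itself shows that it is not, a contradiction. ∎

## 9 Ideas for further research

In theorem 6.1 the posets are chosen separately for each set. I do not know whether $V_\Omega$ can be a generic extension of $M$ by a single class forcing definable over $M$.

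Corollary 5.2 produces, by forcing and from two supercompact cardinals, the kind of elementary substructure for which huge cardinals are used in consistency proofs for Chang's conjecture. If such posets could be iterated, one might obtain $(\omega_3,\omega_2)\twoheadrightarrow(\omega_2,\omega_1)$ from a hypothesis below an almost-huge cardinal. The posets need not be countably closed, and I have no iteration theorem for them.

Two problems from [13] are not settled here: whether a high-jump cardinal that is also tall is equiconsistent with a high-jump cardinal, and the exact consistency strength of universal indestructibility.

## References

1. J. Bagaria and G. Goldberg, Reflecting measures, *Adv. Math.* 443 (2024), 109586.
2. M. Foreman, M. Magidor and S. Shelah, Martin's maximum, saturated ideals, and non-regular ultrafilters I, *Ann. of Math.* 127 (1988), 1–47.
3. V. Gitman and R. Schindler, Virtual large cardinals, *Ann. Pure Appl. Logic* 169 (2018), 1317–1334.
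4. J. D. Hamkins, G. Kirmayer and N. L. Perlmutter, Generalizations of the Kunen inconsistency, *Ann. Pure Appl. Logic* 163 (2012), 1872–1890.
5. T. Jech, *Set Theory*, third edition, Springer, 2003.
6. A. Kanamori, *The Higher Infinite*, second edition, Springer, 2003.
7. P. B. Larson, *The Stationary Tower: Notes on a Course by W. Hugh Woodin*, American Mathematical Society, 2004.
8. R. Laver, Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing, *Israel J. Math.* 29 (1978), 385–388.
9. M. Magidor, On the role of supercompact and extendible cardinals in logic, *Israel J. Math.* 10 (1971), 147–157.
10. D. A. Martin and J. R. Steel, Iteration trees, *J. Amer. Math. Soc.* 7 (1994), 1–73.
11. I. Neeman, Optimal proofs of determinacy, *Bull. Symbolic Logic* 1 (1995), 327–339.
12. I. Neeman and J. R. Steel, Counterexamples to the unique and cofinal branches hypotheses, *J. Symbolic Logic* 71 (2006), 977–988.
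13. N. L. Perlmutter, The large cardinals between supercompact and almost-huge, *Arch. Math. Logic* 54 (2015), 257–289.
14. S. Shelah, *Proper and Improper Forcing*, second edition, Springer, 1998.
15. J. R. Steel, An outline of inner model theory, in *Handbook of Set Theory*, Springer, 2010, 1595–1684.
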